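\documentclass[10pt,letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Sub-critical blow-up scenarios for 3D NSE]{An elementary proof of the
Bradshaw--Gruji\'c estimates for sub-critical blow-up scenarios in 3D NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bradshaw and Gruji\'c that amenable
blow-up rates keep the vorticity of a three-dimensional Navier--Stokes flow
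locally bounded in $L\log L$ up to the first singular time. The proof uses no
Hardy spaces, maximal functions, Carleson measures or John--Nirenberg
inequality. The cancellation in the vortex stretching term is obtained by
integration by parts, using the \emph{logarithm of the heat extension of a
unimodular function}.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the vorticity estimates of Bradshaw and
Gruji\'c \cite{BG14} by elementary means. We first recall why these estimates
are of interest. The classical \emph{a priori} bounds for the 3D Navier--Stokes
equations (3D NSE), on the energy and on the $L^1$ norm of the vorticity
$\omega$ \cite{Co90}, do not scale like the quantities that control regularity.
A geometric approach to this gap was proposed in \cite{DG12,Gr13}. By the $L^1$
bound, the region where $|\omega|$ exceeds a fixed fraction of its maximum has
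volume $O(\|\omega\|_\infty^{-1})$. If one pictures this region as a collection
of filaments of macroscopic length, their thickness is
$O(\|\omega\|_\infty^{-1/2})$. This is exactly the scale at which the
\emph{one-dimensional sparseness} criterion of \cite{Gr13} operates, so any gain
in the volume bound makes the picture sub-critical.

Bradshaw and Gruji\'c obtained such a gain when the positive and negative parts
of the vorticity components have \emph{amenable blow-up rates}. The model rate
is $(|p(x,t)|+\tau(t))^{-\alpha(t)}$, with $p(\cdot,t)$ a polynomial of bounded
degree; the essential requirement is that the logarithm of the rate stay bounded
in $BMO$. They showed that $\omega$ then stays locally bounded in $L\log L$,
which improves the volume bound by a logarithm. Under a weaker hypothesis they
gained an iterated logarithm.

Their proof tests the vorticity equation against a logarithmic multiplier,
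adapting \cite{Co90}. It then calls on four outside results: the Div-Curl lemma
in the Hardy space $\mathcal H^1$ \cite{CLMS}, the $\mathcal H^1$--$BMO$ duality
\cite{FS72}, a lemma of Iwaniec and Verde on pointwise multipliers of $BMO$, and
Constantin's $L^1$ bound. The later papers \cite{BG15,DFGX}, which impose
conditions on the direction of the vorticity, rely on the same kinds of tools.

We keep the plan of testing against a logarithmic multiplier, and need none of
the four results. The multiplier $\arsinh\omega_k$ reduces the PDE computation
to one application of the chain rule. Attaching the cut-off to the velocity,
instead of to the multiplier, makes it unnecessary to localize in $BMO$ or to
know the $L^1$ bound. What is left is the inequality
\begin{equation}\label{eq:divcurl}
\bigg|\int b\,f\cdot\nabla v~dx\bigg|
\le C\|b\|_{BMO}\|f\|_2\|\nabla v\|_2,\qquad \nabla\cdot f=0,
\end{equation}
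which we prove from the definition of $BMO$. The idea is to extend $b$ to
positive times $s$ not by $e^{s\Delta}b$, but by
\[
-i\log\big(e^{s\Delta}e^{ib}\big).
\]
The $BMO$ norm, once normalized to be small, is used only to keep
$e^{s\Delta}e^{ib}$ away from zero. All the terms to be estimated then involve a
\emph{bounded} solution of the heat equation, and one energy inequality controls
them.

Inequality \eqref{eq:divcurl} itself is not new. It is the dual form of the
Div-Curl lemma, and it also follows from the commutator theorem of \cite{CRW}.
The closest earlier proofs are those of Chanillo \cite{Ch91} and of Lenzmann and
Schikorra \cite{LS20}, which use harmonic extension and integration by parts; in
\cite{LS20} the resulting integral is bounded by trace theorems for $BMO$. Our
energy inequality is a parabolic relative of Uchiyama's lemma, which Knese
\cite{Kn13} used to give elementary proofs of results on $BMO$ of the circle.
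Monotonicity along the heat flow is a familiar source of bilinear estimates
(cf.~\cite{PV02}). The observation that averages of a unimodular function of
small mean oscillation have a logarithm comes from the lifting theory of Coifman
and Meyer \cite{CM80} and Brezis and Nirenberg \cite{BN95}. What appears to be
new is the use of this logarithm as the extension of $b$, which removes the need
for trace theorems.

Section \ref{sec:prelim} contains the proof of \eqref{eq:divcurl}, the definition
of amenable blow-up rates, and the one consequence of that definition which we
use. Both theorems of \cite{BG14} are stated and proved in Section
\ref{sec:main}.

\section{Preliminaries on Heat Flow and Amenable Rates}\label{sec:prelim}

Integrals and norms are taken over $\R^3$ unless a domain is indicated, and
$|\cdot|$ is the Euclidean norm of a vector or matrix. We write $b_U$ for the
mean of $b$ over a ball $U$, and $P_s=e^{s\Delta}$ for the heat semigroup.

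\begin{definition}
For a locally integrable function $b$, set
$\|b\|_{BMO}=\sup_U|U|^{-1}\int_U|b-b_U|~dx$, where $U$ ranges over all balls.
\end{definition}

Gaussian means can be used in place of means over balls. That is, there is an
absolute constant $\kappa$ with
\begin{equation}\label{eq:gauss}
P_s\big(|b-P_sb(x)|\big)(x)\le\kappa\|b\|_{BMO}
\qquad\text{for all }x\in\R^3,\ s>0.
\end{equation}
To see this, let $U_j=B(x,j\sqrt s)$. For $j\ge1$ we have
$|b_{U_1}-b_{U_j}|\le j^3\|b\|_{BMO}$, and hence
$\int_{U_j}|b-b_{U_1}|\le 2j^6|U_1|\,\|b\|_{BMO}$. On $U_j\setminus U_{j-1}$ the
heat kernel centered at $x$ is at most $|U_1|^{-1}e^{-(j-1)^2/4}$. Summing over
$j$ gives $P_s(|b-b_{U_1}|)(x)\le C\|b\|_{BMO}$, and replacing $b_{U_1}$ by
$P_sb(x)$ costs at most a factor of $2$.

\begin{lemma}\label{lem:divcurl}
Inequality \eqref{eq:divcurl} holds, with an absolute constant $C$, for all
real-valued $b\in L^\infty$ and $v\in W^{1,2}$ and all divergence-free
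$f\in L^2(\R^3;\R^3)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|b\|_{BMO}\le1/(2\kappa)$, $\|f\|_2\le1$ and
$\|\nabla v\|_2\le1$. We write $\Box=\partial_s-\Delta$ and will use the product
rule $\Box(g_1g_2)=g_1\Box g_2+g_2\Box g_1-2\nabla g_1\cdot\nabla g_2$. Dot
products carry no complex conjugation.

\emph{(The logarithm.)} Let $h=P_s(e^{ib})$, so that $|h|\le1$. Since
$y\mapsto e^{iy}$ is $1$-Lipschitz, \eqref{eq:gauss} gives
$|h-e^{iP_sb}|\le1/2$. Using the principal branch, we can therefore define a
smooth bounded function on $\R^3\times(0,\infty)$ by
\[
L=iP_sb+\Log\big(e^{-iP_sb}h\big).
\]
From $e^L=h$, $|h|\ge1/2$ and $\Box h=0$ we get
\begin{equation}\label{eq:L}
|\nabla L|\le2|\nabla h|\qquad\text{and}\qquad\Box L=\nabla L\cdot\nabla L.
\end{equation}
Let $E=P_sf$, $F=\nabla P_sv$ and $A=(E,F)\in\R^6$. We will compare the two
functions
\[
I(s)=\int L\,E\cdot F~dx\qquad\text{and}\qquad J(s)=\int(9+|h|^2)|A|^2~dx.
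\]
Locally uniformly in $s>0$, all derivatives of $A$ lie in $L^2$ and all
derivatives of $h$ and $L$ are bounded. So we may integrate by parts freely, and
$I'$ and $J'$ are obtained by applying $\Box$ to the integrands. Abbreviate
$X=|\nabla h||A|$ and $Y=|\nabla A|$.

\emph{(The derivative of $J$.)} We have $\Box|h|^2=-2|\nabla h|^2$,
$\Box|A|^2=-2Y^2$ and $\big|\nabla|h|^2\cdot\nabla|A|^2\big|\le4XY$. The product
rule and the inequality $8XY\le X^2+16Y^2$ give
\[
J'\le\int\big(-2X^2-18Y^2+8XY\big)~dx\le-\int\big(X^2+2Y^2\big)~dx.
\]

\emph{(The derivative of $I$.)} Because $\nabla\cdot E=0$ and
$\partial_jF_l=\partial_lF_j$,
\[
\Box(E\cdot F)=-2\sum_{j,l}\partial_jE_l\,\partial_jF_l
=-2\,\nabla\cdot\big((F\cdot\nabla)E\big).
\]
The product rule, \eqref{eq:L} and one integration by parts now yield
\[
I'=\int\Big[(\nabla L\cdot\nabla L)\,E\cdot F
+2\nabla L\cdot\big((F\cdot\nabla)E-\nabla(E\cdot F)\big)\Big]~dx.
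\]
Here $|E\cdot F|\le|A|^2/2$, while $|(F\cdot\nabla)E|$ and $|\nabla(E\cdot F)|$
are each at most $|A|Y$. Using \eqref{eq:L} and $8XY\le2X^2+8Y^2$, we obtain
\[
|I'|\le\int\big(2X^2+8XY\big)~dx\le4\int\big(X^2+2Y^2\big)~dx\le-4J'.
\]

\emph{(Conclusion.)} As $s\to\infty$ we have $\|A\|_2\to0$, and so $I\to0$.
Integrating the last inequality over $(s,\infty)$ gives
\[
|I(s)|\le4J(s)\le40\|A(s)\|_2^2\le80.
\]
As $s\to0$, $E\cdot F\to f\cdot\nabla v$ in $L^1$. Along a suitable sequence we
also have $P_sb\to b$ and $h\to e^{ib}$ almost everywhere, and hence $L\to ib$
almost everywhere. Since $L$ is bounded, it follows that
$|\int b\,f\cdot\nabla v~dx|\le80$.
\end{proof}

We turn to the hypotheses of \cite{BG14}. Fix $T>0$, a ball $B=B(0,R_0)$ and a
null set $S\subset\R^3$, and put
\[
\Omega_T(S)=\big(\R^3\times(0,T]\big)\setminus\big(S\times\{T\}\big),\qquad
Q_T(S)=\Omega_T(S)\cap\big(B\times(0,T]\big).
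\]
Each of the orders $m=0,1$ has a regularized logarithm $\ell_m$, taken from
\cite{BG14}, to which we add an odd counterpart $\gamma_m$:
\begin{align*}
\ell_0(y)&=\log\sqrt{1+y^2},&\gamma_0(y)&=\arsinh y,\\
\ell_1(y)&=\log\log\sqrt{e^2+y^2},&\gamma_1(y)&=\arsinh(\arsinh y).
\end{align*}
As $y\to\infty$, both functions in the first row are $\log y+O(1)$, and both in
the second are $\log\log y+O(1)$.

\begin{definition}[\cite{BG14}]\label{def:amenable}
Let $m\in\{0,1\}$. A function $g:Q_T(S)\to\R$ has an \emph{amenable blow-up rate
of order $m$} if there is a function $D:\Omega_T(S)\to[0,\infty)$ such that
\begin{itemize}
\item[a.] $\sup_{0<t\le T}\|\ell_m(D(\cdot,t))\|_{BMO}<\infty$;
\item[b.] $D$ is bounded away from zero on $Q_T(S)$ and bounded above outside
$Q_T(S)$;
\item[c.] $D\le|g|\le C_*D^{\alpha(t)}$ on $Q_T(S)$ for some constant $C_*$,
where $\alpha\equiv1$ if $m=0$, and $\alpha\ge1$ is a bounded function if $m=1$.
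\end{itemize}
\end{definition}

The definition is applied separately to the two signs of a real function
$\theta$. Given the order $m$, let $w=\sqrt{e^m+\theta^2}$ and set
\begin{equation}\label{eq:wpm}
(w_+,w_-)=(w,1)\ \text{ where }\theta\ge0,\qquad
(w_+,w_-)=(1,w)\ \text{ where }\theta<0.
\end{equation}

\begin{lemma}\label{lem:b}
Let $\theta:Q_T(S)\to\R$ be bounded on $B$ at each time $t<T$, and suppose that
$w_+$ and $w_-$ have amenable blow-up rates of order $m$. Then there is a
constant $K$ such that, for every $t\in(0,T)$, some real-valued
$b\in L^\infty(\R^3)$ satisfies
\[
\|b\|_{BMO}\le K\qquad\text{and}\qquad
|\gamma_m(\theta(\cdot,t))-b|\le K\ \text{ on }B.
\]
\end{lemma}

\begin{proof}
Let $D_\pm$ be the two rates at time $t$, and take $b=\ell_m(D_+)-\ell_m(D_-)$.
This function is bounded by (b) and (c), and its $BMO$ norm is bounded
independently of $t$ by (a). The function $\ell_m$ increases on $[0,\infty)$,
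and its behavior at infinity shows that
$\ell_m(C_*y^{\alpha(t)})\le\ell_m(y)+C$ for all $y\ge0$ and all $t$. Thus (c)
gives, uniformly on $B\times(0,T)$,
\[
b=\ell_m(w_+)-\ell_m(w_-)+O(1)=\pm\ell_m(w)+O(1)=\gamma_m(\theta)+O(1),
\]
where the sign is $+$ if $\theta\ge0$ and $-$ otherwise.
\end{proof}

\section{Main Results}\label{sec:main}

Let $u$ be a Leray solution on $\R^3\times(0,\infty)$ of
\begin{equation}\label{eq:NSE}
\partial_tu+(u\cdot\nabla)u=-\nabla p+\nu\Delta u,\qquad\nabla\cdot u=0,\qquad
u(\cdot,0)=u_0\in L^2.
\end{equation}
Let $\omega=\nabla\times u$, and assume $\omega_0=\nabla\times u_0\in L^2$. We
write $T$ for the first singular time and $S$ for the singular set at that time.
Only the following classical facts are needed (cf.~\cite{RRS}). The solution
belongs to $C([0,T);W^{1,2})$ and is smooth for $0<t<T$. At each point outside
the null set $S$, $\omega(x,t)\to\omega(x,T)$ as $t\uparrow T$. Finally,
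$\|\omega\|_2=\|\nabla u\|_2$, and the energy inequality holds:
\begin{equation}\label{eq:energy}
\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2~dt'\le\|u_0\|_2^2.
\end{equation}
For $0<t<T$ the components of the vorticity satisfy
\begin{equation}\label{eq:vort}
(\partial_t+u\cdot\nabla-\nu\Delta)\,\omega_k=\omega\cdot\nabla u_k,\qquad
\nabla\cdot\omega=0.
\end{equation}

Fix $0<\epsilon<R_0$. Let $B=B(0,R_0)$ and $B'=B(0,R_0-\epsilon)$, and put
\[
\mu(t)=\|\omega(t)\|_{L^\infty(B')},\qquad
\Lambda_t(y)=\{x\in B':|\omega(x,t)|\ge y\}.
\]
We denote by $w_{k,\pm}$ the functions \eqref{eq:wpm} associated with
$\theta=\omega_k$.

\begin{theorem}[Bradshaw and Gruji\'c]\label{thm:0}
Let $u$ be a Leray solution of \eqref{eq:NSE} with $\omega_0\in L^2$, and let
$T$, $S$, $B$ and $B'$ be as above.
\begin{itemize}
\item[(i)] Suppose that, for some $k$, both $w_{k,+}$ and $w_{k,-}$ have
amenable blow-up rates of order $0$ on $Q_T(S)$. Then
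\[
\sup_{t\in[0,T]}\int_{B'}|\omega_k|\log\sqrt{1+\omega_k^2}~dx<\infty.
\]
\item[(ii)] Suppose that this hypothesis holds for $k=1,2,3$. Then for each
$c_1>1$ there is a constant $M_0$ such that
\[
\Vol\Big(\Lambda_t\big(\mu(t)/c_1\big)\Big)
\le\frac{M_0}{\mu(t)\log(1+\mu(t))}\qquad\text{for all }t\in[0,T].
\]
\end{itemize}
\end{theorem}

\begin{remark}
The restriction of $\Lambda_t$ to $B'$ is left implicit in the statements of
\cite{BG14}. It is the restricted set that is estimated in the proof given
there, and the hypotheses say nothing about singularities outside $B$. If
$\|\omega(t)\|_{L^2(\R^3\setminus B')}$ stays bounded, the restriction can be
dropped, because the rest of the super-level set then has volume $O(\mu^{-2})$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:0}]
Throughout, $C$ denotes constants independent of $t$. Let $\gamma=\gamma_0$ and
$\Phi(y)=\int_0^y\gamma$. Then $\Phi$ is smooth, even and convex. Since
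$0<\gamma'(y)=(1+y^2)^{-1/2}\le|y|^{-2/3}$, we have
\begin{equation}\label{eq:growth}
|\gamma(y)|\le3|y|^{1/3}\qquad\text{and}\qquad0\le\Phi(y)\le3|y|^{4/3}.
\end{equation}
Choose $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$ and $\psi=1$ on $B'$. By
\eqref{eq:vort} and convexity, for $0<t<T$,
\[
(\partial_t+u\cdot\nabla-\nu\Delta)\,\Phi(\omega_k)
\le\gamma(\omega_k)\,\omega\cdot\nabla u_k.
\]
Multiply by $\psi$, integrate, and write
$\psi\nabla u_k=\nabla(\psi u_k)-u_k\nabla\psi$. This gives
\begin{align*}
\frac d{dt}\int\psi\,\Phi(\omega_k)~dx
&\le\int\Big[\Phi(\omega_k)(\nu\Delta\psi+u\cdot\nabla\psi)
-\gamma(\omega_k)\,u_k\,\omega\cdot\nabla\psi\Big]~dx\\
&\quad+\int\gamma(\omega_k)\,\omega\cdot\nabla(\psi u_k)~dx.
\end{align*}
By \eqref{eq:growth} and Young's inequality, the first integral on the right is
at most
\[
C\int_B(1+|u|)|\omega|^{4/3}~dx\le C\int_B\big(1+|u|^3+|\omega|^2\big)~dx
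\le C\big(1+\|\nabla u\|_2^2\big).
\]
The last step uses \eqref{eq:energy} and the Sobolev inequality in the form
$\|u\|_3^3\le C\|u\|_2^{3/2}\|\nabla u\|_2^{3/2}$.

In the second integral, whose integrand is supported in $B$, write
$\gamma(\omega_k)=b+(\gamma(\omega_k)-b)$ with $b$ from Lemma \ref{lem:b}. Apply
Lemma \ref{lem:divcurl}, with $f=\omega$ and $v=\psi u_k$, to the first part,
and the Cauchy--Schwarz inequality to the second. The integral is then at most
\[
CK\|\omega\|_2\|\nabla(\psi u_k)\|_2\le C\big(1+\|\nabla u\|_2^2\big).
\]

Both bounds are integrable over $(0,T)$ by \eqref{eq:energy}. Moreover,
$\int\psi\,\Phi(\omega_k)~dx\le C\|\omega\|_2^{4/3}$ is bounded at and near
$t=0$. Integrating in time, and using Fatou's lemma at $t=T$, we conclude that
\begin{equation}\label{eq:entropy}
\sup_{t\in[0,T]}\int_{B'}\Phi(\omega_k)~dx<\infty.
\end{equation}

Now let $\Psi(y)=y\log(1+y)$. For each $a>0$ there is a constant $C_a$ with
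\begin{equation}\label{eq:compare}
\Psi(ay)\le C_a\Phi(y)\qquad\text{for all }y\ge0,
\end{equation}
because $\Psi(ay)/\Phi(y)$ is continuous on $(0,\infty)$ and has finite limits
at both ends. Since $\sqrt{1+y^2}\le1+y$, part (i) follows from
\eqref{eq:entropy} and \eqref{eq:compare} with $a=1$.

For part (ii) we may assume $0<\mu(t)<\infty$; otherwise the right side is
infinite or the super-level set is null. At each point of
$\Lambda_t(\mu(t)/c_1)$, some component satisfies
$\sqrt3\,c_1|\omega_k|\ge\mu(t)$. As $\Psi$ is increasing, \eqref{eq:compare}
with $a=\sqrt3\,c_1$ gives
\[
\Psi(\mu(t))\,\Vol\Big(\Lambda_t\big(\mu(t)/c_1\big)\Big)
\le C_a\sum_{k=1}^3\int_{B'}\Phi(\omega_k)~dx,
\]
and the right side is bounded by \eqref{eq:entropy}.
\end{proof}

The second theorem of \cite{BG14} requires only a change of multiplier. The
functions $w_{k,\pm}$ are now formed with $m=1$ in \eqref{eq:wpm}.

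\begin{theorem}[Bradshaw and Gruji\'c]\label{thm:1}
Let $u$, $T$, $S$, $B$ and $B'$ be as in Theorem \ref{thm:0}.
\begin{itemize}
\item[(i)] Suppose that, for some $k$, both $w_{k,+}$ and $w_{k,-}$ have
amenable blow-up rates of order $1$ on $Q_T(S)$. Then
\[
\sup_{t\in[0,T]}\int_{B'}|\omega_k|\log\log\sqrt{e+\omega_k^2}~dx<\infty.
\]
\item[(ii)] Suppose that this hypothesis holds for $k=1,2,3$. Then for each
$c_1>1$ there is a constant $M_0$ such that
\[
\Vol\Big(\Lambda_t\big(\mu(t)/c_1\big)\Big)
\le\frac{M_0}{\mu(t)\log\log(e+\mu(t))}\qquad\text{for all }t\in[0,T].
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take $\gamma=\gamma_1$ and $\Psi(y)=y\log\log(e+y)$ in the preceding proof. The
function $\gamma_1$ is smooth, odd and increasing, and
$|\gamma_1|\le|\gamma_0|$. Hence $\Phi$ is convex and \eqref{eq:growth} holds,
and \eqref{eq:entropy} follows as before, using Lemma \ref{lem:b} with $m=1$.
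Both $\Phi(y)$ and $\Psi(ay)$ are asymptotic to positive multiples of $y^2$ at
zero and of $y\log\log y$ at infinity, so \eqref{eq:compare} holds as well.
Since $\sqrt{e+y^2}\le e+y$ for $y\ge0$, the deduction of (i) and (ii) is
unchanged.
\end{proof}

\begin{remark}
In \cite{BG14} it is also assumed that $\omega_0\in L^1$ and that
$\emptyset\ne S\cap B\subset B'$. Neither assumption was needed above, and
neither was the lower bound on $D$ in Definition \ref{def:amenable}. Amenability
entered only through Lemma \ref{lem:b}, so the conclusion of that lemma can
serve as the hypothesis of either theorem.
\end{remark}

\end{document}
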